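# A Short Soundness Proof for a Calculus of Reconfigurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short soundness proof for the two calculi with which Ahrens, Bozga, Iosif and Katoen verify reconfiguration programs: a Hoare calculus and a cyclic calculus for havoc invariants. The main result concerns the latter. We describe an execution by what each component sees of it, and we follow a counterexample through a cyclic proof, measuring it by two natural numbers. A single descent lemma then covers all sixteen rules. Read literally, both original soundness theorems are false. We therefore prove them with corrected side conditions, and show by counterexamples that the corrections are needed.

## 1 Introduction

**The role of havoc invariants.** A reconfiguration program edits a network whose components keep running. An assertion placed between two commands must therefore survive any sequence of interactions, that is, it must be *havoc invariant*. Ahrens, Bozga, Iosif and Katoen [1] give a Hoare calculus with invariance side conditions and a cyclic calculus that discharges them. Their main results are the soundness of these calculi [1, Theorems 1 and 2]. Most of the work lies in the second.

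**An illustrative example.** Let a token pass from $c_1$ to $c_2$ and then to $c_3$. Component $c_1$ sees the port sequence *out*, component $c_2$ sees *in out*, and $c_3$ sees *in*. Once the word of interactions is fixed, each component can check its own sequence without consulting the others. We may thus cut the network anywhere. Each side can replay the execution, provided that it keeps the interactions touching its components.

**The contributions of this paper.** The proof of the havoc theorem in [1] has three technical stages. We replace each by an elementary step.

| In [1] | In this paper |
|---|---|
| An induction over the proof tree shows that alphabet symbols denote disjoint sets. | This is read off one model of one precondition. |
| Sets of subconfigurations are tracked along a path and compared in a multiset ordering. | A pair of natural numbers decreases. |
| For parallel composition, words are cut into blocks and four families of state maps are matched up. | Deleting letters does not affect a component that they do not touch. |

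Our argument includes the nine rules whose soundness [1] leaves to the reader. We also prove the Hoare theorem directly, without a theory of local actions. No result of [1] is used.

**Main challenges.** The statements in [1] cannot be proved to the letter, because both calculi derive invalid triples (Examples 1–5). For the Hoare calculus, it suffices to disable the creation of an interaction that already exists. For the havoc calculus, we impose four conditions (Def. 4). Three of them make explicit what the original argument assumes. The fourth is new, and it holds automatically for the chain and tree predicates of [1]. We keep every rule and the original condition on cycles.

## 2 A Model of Component Networks

The definitions in §§2–5 follow [1], apart from Defs. 2, 4 and 5 and the changes that we point out.

Fix a finite-state behavior with ports $P$, states $Q$ and transitions $q\xrightarrow{p}q'$, and an infinite universe of components. An *interaction* is a tuple $(c_1,p_1,c_2,p_2)$, whose *endpoints* are the components $c_1,c_2$. A *configuration* $\gamma=(C,I,\rho,\nu)$ consists of a finite set $C$ of *present* components, a finite set $I$ of interactions, a state map $\rho:C\to Q$, and a store $\nu$ mapping variables to components. It is *tight* if all endpoints of its interactions are present.

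If two configurations have the same store, disjoint components and disjoint interactions, their union is written $\gamma_1\bullet\gamma_2$. In that case we write $\gamma_i\sqsubseteq\gamma_1\bullet\gamma_2$.

**Definition 1.** An *open step* fires an interaction of $I$ whose endpoints are distinct and not both absent. Each present endpoint takes a transition labeled by its port, and nothing else changes. A *havoc* is a finite sequence of open steps in which all endpoints are present.

We work with a more permissive relation. For a word $w$ of interactions, each with distinct endpoints, let $w{\restriction}c$ be the sequence of ports through which $c$ takes part in $w$.

**Definition 2 (Run).** For such a word, $\gamma\overset{w}{\leadsto}\gamma'$ means that $\gamma$ and $\gamma'$ differ at most in their state maps $\rho,\rho'$, and that for each present $c$ the behavior has a path labeled $w{\restriction}c$ from $\rho(c)$ to $\rho'(c)$.

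A sequence of open steps is a run, and a run on the empty word changes nothing. A run on $w_1w_2$ splits into runs on $w_1$ and $w_2$, by splitting the path of each component. Unlike open steps, runs allow letters with no present endpoint. This is what lets us restrict a run to a part of the network.

## 3 A Logic for Describing Configurations

Formulae use the Boolean connectives, quantifiers, equality of variables and the following constructs.

- $\mathsf{emp}$ holds when $C=I=\emptyset$.
- A *component atom* $x@q$ holds when $I=\emptyset$ and $C=\{\nu(x)\}$, with $\nu(x)$ in state $q$. The atom $x@\_$ allows any state.
- An *interaction atom* $\alpha=\langle x_1.p_1,x_2.p_2\rangle$ holds when $C=\emptyset$ and $I=\{\nu(\alpha)\}$, where $\nu(\alpha)=(\nu(x_1),p_1,\nu(x_2),p_2)$.
- $\phi_1*\phi_2$ holds in $\gamma_1\bullet\gamma_2$ when $\gamma_i\models\phi_i$ for $i=1,2$.
- *Predicate atoms* $A(\vec y)$ are defined inductively by rules $A(\vec x)\leftarrow\exists\vec z.\,\theta$.

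Here $\theta$ is a *symbolic configuration*: a separating conjunction of atoms, conjoined with equalities and disequalities. We write $\mathrm{atoms}(\theta)$ for the set of its interaction and predicate atoms.

A formula is *tight* if all its models are. It is *precise* on $\gamma$ if at most one $\delta\sqsubseteq\gamma$ satisfies it. Interaction atoms are always precise. A formula is *havoc invariant* if every havoc from one of its models ends in one of its models.

## 4 A Calculus for Reconfiguration Programs

There are four primitive commands. The command $\mathsf{new}(q,x)$ adds an absent component in state $q$ and assigns it to $x$, and $\mathsf{connect}(\alpha)$ adds $\nu(\alpha)$. The commands $\mathsf{delete}(x)$ and $\mathsf{disconnect}(\alpha)$ remove $\nu(x)$ and $\nu(\alpha)$, respectively, and fault if the item is missing.

The conditional $\mathsf{with}\ \vec x:\theta\ \mathsf{do}\ R\ \mathsf{od}$ binds $\vec x$ so that $\theta*\mathsf{true}$ holds, runs $R$, and resets $\vec x$ arbitrarily. Programs are also closed under choice $R_1+R_2$, sequence $R_1;R_2$ and iteration $R^*$. A havoc may occur at each sequential composition, including those between iterations. Faults propagate.

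A program is *local* if it is built from primitives using choice and conditionals whose triggers are conjunctions of (dis)equalities. The set $\mathrm{modif}(R)$ contains the variables bound by $\mathsf{new}$ or $\mathsf{with}$ in $R$.

A triple $\{\phi\}R\{\psi\}$ is *valid* if no execution from a model of $\phi$ faults and every outcome satisfies $\psi$. The axioms are

$$\{\mathsf{emp}\}\,\mathsf{new}(q,x)\,\{x@q\},\qquad\{x@\_\}\,\mathsf{delete}(x)\,\{\mathsf{emp}\},$$
$$\{\mathsf{emp}\}\,\mathsf{connect}(\alpha)\,\{\alpha\},\qquad\{\alpha\}\,\mathsf{disconnect}(\alpha)\,\{\mathsf{emp}\}.$$

The rules are the usual ones for choice, consequence, disjunction and conjunction, together with the following.

| Premises | Conclusion | Condition |
|---|---|---|
| $\{\phi\wedge(\theta*\mathsf{true})\}R\{\psi\}$ | $\{\phi\}\,\mathsf{with}\ \vec x:\theta\ \mathsf{do}\ R\ \mathsf{od}\,\{\exists\vec x.\psi\}$ | $\vec x$ not free in $\phi$ |
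| $\{\phi\}R_1\{\chi\}$, $\{\chi\}R_2\{\psi\}$ | $\{\phi\}R_1;R_2\{\psi\}$ | $\chi$ havoc invariant |
| $\{\phi\}R\{\phi\}$ | $\{\phi\}R^*\{\phi\}$ | $\phi$ havoc invariant |
| $\{\phi\}R\{\psi\}$ | $\{\phi*F\}R\{\psi*F\}$ | $R$ local, no variable of $\mathrm{modif}(R)$ free in $F$ |

**Example 1.** Framing the $\mathsf{connect}$ axiom with $\alpha$ gives $\{\alpha\}\,\mathsf{connect}(\alpha)\,\{\alpha*\alpha\}$, whose postcondition is unsatisfiable. In [1], connecting an existing interaction succeeds and changes nothing, so this derivable triple is invalid. ■

We therefore let $\mathsf{connect}(\alpha)$ have no execution when $\nu(\alpha)\in I$.

**Theorem 1.** *With this semantics of $\mathsf{connect}$, every derivable Hoare triple is valid.*

## 5 The Calculus of Havoc Triples

### 5.1 Expressions and Triples

Expressions are built from $\epsilon$ and symbols $\Sigma[\alpha]$, where $\alpha$ is an interaction or predicate atom, using $\cdot$, $\cup$, ${}^*$ and $\bowtie_{\eta_1,\eta_2}$, where the $\eta_i$ are sets of such atoms. An expression $L$ denotes a language $L(\gamma)$ in each configuration $\gamma$.

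- $\Sigma[\alpha](\gamma)$ is the set of interactions that belong to some $\delta\sqsubseteq\gamma$ with $\delta\models\alpha$. We put $\eta(\gamma)=\bigcup_{\alpha\in\eta}\Sigma[\alpha](\gamma)$.
- The regular operators have their usual meaning.
- $L_1\bowtie_{\eta_1,\eta_2}L_2$ denotes the words over $\eta_1(\gamma)\cup\eta_2(\gamma)$ whose projection to $\eta_i(\gamma)$ lies in $L_i(\gamma)$, for $i=1,2$.

The set $\mathrm{supp}(L)$ contains the atoms occurring in $L$, including those in subscripts. We write $\Sigma[\theta]$ for the union of the $\Sigma[\alpha]$ with $\alpha\in\mathrm{atoms}(\theta)$, or for $\epsilon$ if there are none.

**Definition 3.** A *havoc triple* has the form $\eta\triangleright\{\phi\}L\{\psi\}$, where the *environment* $\eta$ is a set of interaction and predicate atoms. It is *valid* if, whenever $\gamma\models\phi$ and $w\in L(\gamma)$, every sequence of open steps labeled $w$ from $\gamma$ ends in a model of $\psi$.

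### 5.2 Inference Rules

Below, $\alpha=\langle x_1.p_1,x_2.p_2\rangle$, and an omitted environment is $\eta$. There are four axioms.

- **(ε)** $\{\phi\}\,\epsilon\,\{\phi\}$.
- **(⊥)** $\{\mathsf{false}\}\,L\,\{\psi\}$.
- **(†)** $\{\phi\}\,\Sigma[\alpha]\,\{\mathsf{false}\}$, if for some $j$ the formula $\phi$ asserts that $x_j$ is in a state without a $p_j$-transition.
- **(Σ)** $\{\alpha*\mathop{\ast}_{j\in J}x_j@q_j\}\ \Sigma[\alpha]\ \{\alpha*\mathop{\ast}_{j\in J}\bigvee_{q_j\xrightarrow{p_j}q'}x_j@q'\}$, for $J\subseteq\{1,2\}$.

The twelve remaining rules are as follows.

| Rule | Premises | Conclusion | Condition |
|---|---|---|---|
| (I−) | $\eta\setminus\{\alpha\}\triangleright\{\phi\}L\{\psi\}$ | $\{\phi*\alpha\}L\{\psi*\alpha\}$ | $\alpha\in\eta\setminus\mathrm{supp}(L)$ |
| (I+) | $\eta\cup\{\alpha\}\triangleright\{\phi*\alpha\}L\{\psi*\alpha\}$ | $\{\phi\}L\{\psi\}$ | $\phi\ddagger\alpha$ |
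| (⋈) | $\eta_i\triangleright\{\phi_i*F_i\}L_i\{\psi_i*F_i\}$, $i=1,2$ | $\{\phi_1*\phi_2\}\,L_1\bowtie_{\eta_1,\eta_2}L_2\,\{\psi_1*\psi_2\}$ | $\eta_i=\mathrm{atoms}(\phi_i*F_i)$, $\eta=\eta_1\cup\eta_2$ |
| (·) | $\{\phi\}L_1\{\chi\}$, $\{\chi\}L_2\{\psi\}$ | $\{\phi\}L_1\cdot L_2\{\psi\}$ | |
| (∗) | $\{\phi\}L\{\phi\}$ | $\{\phi\}L^*\{\phi\}$ | |
| (∪) | $\{\phi\}L_1\{\psi\}$, $\{\phi\}L_2\{\psi\}$ | $\{\phi\}L_1\cup L_2\{\psi\}$ | |
| (⊂) | $\{\phi\}L_1\cup L_2\{\psi\}$ | $\{\phi\}L_1\{\psi\}$ | |
| (≅) | $\{\phi\}L_1\{\psi\}$ | $\{\phi\}L_2\{\psi\}$ | $L_1(\gamma)=L_2(\gamma)$ for all $\gamma\models\phi$ |
| (C) | $\{\phi\}L\{\psi'\}$ | $\{\phi\}L\{\psi\}$ | $\psi'\models\psi$ |
| (∨) | $\{\phi_i\}L\{\psi_i\}$, all $i$ | $\{\bigvee_i\phi_i\}L\{\bigvee_i\psi_i\}$ | |
| (∧) | $\{\phi_i\}L\{\psi_i\}$, all $i$ | $\{\bigwedge_i\phi_i\}L\{\bigwedge_i\psi_i\}$ | |
| (LU) | $\eta_\theta\triangleright\{\phi*\theta\}L_\theta\{\psi\}$, all $\theta$ | $\{\phi*A(\vec y)\}L\{\psi\}$ | |

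The condition $\phi\ddagger\alpha$ says that, for each interaction atom of $\phi$, one of its two endpoints is asserted by $\phi$ to differ from the corresponding endpoint of $\alpha$.

The *frontier* $F_i$ is the separating conjunction of the interaction atoms of $\phi_{3-i}$ that occur neither in $\phi_i$ nor in the largest tight subformula of $\phi_{3-i}$.

In (LU), $\theta$ ranges over the bodies of the rules for $A$, instantiated at $\vec y$, with fresh names for the existential variables. We obtain $\eta_\theta$ and $L_\theta$ by replacing $A(\vec y)$ with $\mathrm{atoms}(\theta)$ in $\eta$ and in subscripts, and $\Sigma[A(\vec y)]$ with $\Sigma[\theta]$ in $L$.

In [1], the rules (·), (∨) and (∧) also require certain formulae to be equivalent once the states in component atoms are erased. Our proof does not use this requirement, and our counterexamples respect it.

### 5.3 Admissible Proofs

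A *cyclic proof* is a finite derivation in which each leaf is an axiom or a *bud*. A bud is obtained by a substitution of variables from another node, its *companion*. The *successors* of a node are its premises or, for a bud, its companion. Every infinite path of successors must pass through conclusions of (LU) infinitely often.

**Definition 4.** A cyclic proof is *admissible* if it satisfies the following conditions.

- **(A1)** At each node $\eta\triangleright\{\phi\}L\{\psi\}$, we have $\mathrm{supp}(L)\subseteq\eta$, and $\phi$ is $\mathsf{false}$ or is built from symbolic configurations by $\vee$ and $\wedge$. In each satisfiable one of these, the interaction and predicate atoms are the members of $\eta$, without repetition.
- **(A2)** At each such node, the predicate atoms of $\eta$ are tight, and are precise on the models of $\phi$.
- **(A3)** In (I+), no model of $\phi$ contains $\nu(\alpha)$.
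- **(A4)** In (·), and in (∗) with $\chi=\phi$, models of $\phi$ and of $\chi$ that differ only in their state maps give the same value to $\Sigma[\beta]$, for each $\beta\in\eta$.

Condition (A1) is the shape that [1, Assumption 1] requires at the root and that [1] takes to hold at every node. The clauses on support and repetition are tacit there. Condition (A2) is the precision and tightness assumed in [1, §5]. Condition (A3) is the meaning that [1] intends for $\ddagger$. Only (A4) has no counterpart.

The last two conditions are easy to meet. Call a predicate *connected* if, in each of its models, its first argument is present and is linked to every component by an undirected path of interactions. The chain and tree predicates of [1] are connected, since each of their rules joins its first argument to the first argument of every recursive call.

**Proposition 1.** *Assume (A1) and (A2).*

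1. *An application of (I+) satisfies (A3) if $\phi$ has no predicate atom, or if a variable of $\alpha$ occurs in a component atom of $\phi$.*
2. *Condition (A4) holds if $\eta$ has at most one predicate atom, or if all its predicates are connected.*

### 5.4 Soundness

Fix an admissible proof.

**Lemma 1.** *Let $\gamma$ satisfy the precondition of a node with environment $\eta$. Each $\beta\in\eta$ has exactly one model $\gamma[\beta]\sqsubseteq\gamma$, whose set of interactions is $\Sigma[\beta](\gamma)$. These parts are pairwise disjoint and contain all interactions of $\gamma$.*

**Definition 5.** The *rank* $r_\eta(\gamma)$ is the sum, over the predicate atoms $\beta\in\eta$, of the least number of unfoldings in a derivation of $\gamma[\beta]\models\beta$. A *refutation* of the node $\eta\triangleright\{\phi\}L\{\psi\}$ is a run $\gamma\overset{w}{\leadsto}\gamma'$ with $\gamma\models\phi$, $w\in L(\gamma)$ and $\gamma'\not\models\psi$. Its *weight* is $(|w|,r_\eta(\gamma))$. Weights are ordered lexicographically.

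The length comes first because a change of state may increase the rank. Such a change consumes a letter.

**Lemma 2 (Descent).** *If a node has a refutation, then some successor has a refutation of at most the same weight, and of smaller weight if the node is the conclusion of (LU).*

**Theorem 2.** *The root of an admissible cyclic proof is valid.*

In particular, an admissible proof of $\mathrm{atoms}(\phi)\triangleright\{\phi\}\Sigma[\phi]^*\{\phi\}$ shows that $\phi$ is havoc invariant. Indeed, by Lemma 1, $\Sigma[\phi]^*$ contains every word of interactions of a model. Such proofs may therefore discharge the side conditions of the Hoare calculus.

## 6 Worked-out Examples: Why the Corrections Are Needed

Each derivation below follows the rules of [1], uses precise and tight predicates, and has an invalid root satisfying [1, Assumption 1].

Examples 2–4 use the token behavior $\mathsf T\xrightarrow{out}\mathsf H\xrightarrow{in}\mathsf T$. Put $\alpha=\langle x.out,y.in\rangle$ and $\theta=x@\mathsf T*y@\mathsf H*\alpha$. Define predicates with arguments $(x,y)$ by

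$$A\leftarrow\theta,\qquad A\leftarrow x@\mathsf H*y@\mathsf H,\qquad B\leftarrow A.$$

Firing $\alpha$ in a model of $\theta$ gives a configuration satisfying neither $\theta$ nor $A$. Hence both of the following triples are invalid:

$$t_\theta=\{\alpha\}\triangleright\{\theta\}\Sigma[\alpha]^*\{\theta\},\qquad t_A=\{A\}\triangleright\{A\}\Sigma[A]^*\{A\}.$$

**Example 2 (without A3).** In the models of $A*\alpha$, the expression $\Sigma[A]^*$ denotes $\{\epsilon\}$. So (ε) and (≅) give $\{A,\alpha\}\triangleright\{A*\alpha\}\Sigma[A]^*\{A*\alpha\}$. As $A\ddagger\alpha$ holds vacuously, (I+) yields $t_A$. ■

**Example 3 (without the support clause of A1).** Rules (ε) and (≅) give $\emptyset\triangleright\{x@\mathsf T*y@\mathsf H\}\Sigma[A]^*\{x@\mathsf T*y@\mathsf H\}$. Then (I−) gives $\{\alpha\}\triangleright\{\theta\}\Sigma[A]^*\{\theta\}$, and (≅) yields $t_\theta$. ■

**Example 4 (without the clause of A1 on atoms).** Starting from the goal $t_A$, rewrite its expression to $\epsilon\cdot\Sigma[A]^*$ and apply (·) with $\chi=B$. The left premise follows from (ε) and (C). Applying (LU) to the right premise returns $t_A$, which closes a permitted cycle.

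Repeated atoms allow the same trick. With $N(u)\leftarrow\mathsf{emp}$, start from $\{\theta*N(u)*N(v)\}\Sigma[\alpha]^*\{\theta\}$. Unfold $N(v)$, then use (·) as above to reach the precondition $\theta*N(u)*N(u)$. The resulting triple is an instance of the root. ■

**Example 5 (without A4).** Take the behavior $0\xrightarrow{r}1\xrightarrow{p}2$, and let $\alpha=\langle x.r,z.r\rangle$ and $\beta=\langle x.p,y.r\rangle$. Define predicates with arguments $(x,y,z)$ by

$$D\leftarrow x@0*y@0*\beta,\qquad D\leftarrow z@1,\qquad E\leftarrow z@0,\qquad E\leftarrow x@1*y@0*\beta.$$

In a model of $\phi=D*E*\alpha$, the states of $(x,y,z)$ are $(0,0,0)$ or $(1,0,1)$. The interaction $\beta$ belongs to $D$ in the first case and to $E$ in the second.

To derive $\{\phi\}\Sigma[\alpha]\{\phi\}$, unfold both predicates. The two unsatisfiable cases follow from (ε), (≅) and (C). The case $(1,0,1)$ follows from (†) and (C). For $(0,0,0)$, apply (Σ) to $x@0*z@0*\alpha$. Add $y@0$ by (ε), (⋈) and (≅), both frontiers being empty. Then add $\beta$ by (I−) and conclude by (C).

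To derive $\{\phi\}\Sigma[D]\{\phi\}$, unfold $D$. Its two cases follow from (†) and (ε), respectively, with (C).

Now (·) yields $\{\phi\}\,\Sigma[\alpha]\cdot\Sigma[D]\,\{\phi\}$. But from $(0,0,0)$ this expression allows firing $\alpha$ and then $\beta$. That leads to $(2,1,1)$, which is not a model of $\phi$. ■

## 7 Related Work

The calculi, including the frontier and the use of precision, are due to Ahrens, Bozga, Iosif and Katoen. Our remarks concern their arXiv text [1]; we have not compared it with the version accepted at OOPSLA 2022. We know of no other soundness proof for these calculi. Bozga, Bueri and Iosif [2] treat havoc invariance by a different route, a reduction to entailment.

Our ingredients are classical. Describing a parallel execution through its projections is the approach of CSP [5] and of I/O automata [6]. Following a counterexample along an infinite path is the standard soundness argument for cyclic proofs; see Brotherston and Simpson [4]. Descent on the length of an execution is used for cyclic Hoare proofs by Brotherston, Le, Desai and Oda [3], and [1] already counts unfolding steps. Precision comes from Separation Logic [7], and our treatment of the frame rule is a direct check of the frame property of Yang and O'Hearn [8]. What we add is the combination of these ideas in one descent lemma, and the identification of side conditions under which the theorems hold.

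## 8 Conclusions and Future Work

With corrected side conditions, soundness of the havoc calculus follows from a componentwise view of executions and a descent in $\mathbb N^2$. The argument never uses finiteness of the derivation, so it also covers infinite derivations that satisfy the same path condition. It would be useful to find syntactic criteria for (A4) that allow disconnected predicates.

## A Proofs from Section 4

**Proof of Theorem 1.** We use induction on the derivation. The axioms restate the semantics of the primitives. For choice, consequence and disjunction, an execution covered by the conclusion is covered by a premise, and for conjunction it is covered by all premises. For sequence and iteration, each havoc starts in a model of the invariant formula, so it also ends in one. For the conditional, binding $\vec x$ preserves $\phi$ and establishes $\theta*\mathsf{true}$. The body then does not fault and ends in $\psi$, and resetting $\vec x$ leaves $\exists\vec x.\psi$ true.

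For the frame rule, consider an execution of $R$ from $\gamma_1\bullet\gamma_2$, where $\gamma_1\models\phi$ and $\gamma_2\models F$. Since $R$ is local, the execution makes choices that depend only on the store, runs one primitive, and resets some variables. Make the same choices from $\gamma_1$. There the primitive does not fault, by the premise.

If the primitive removes an item, that item therefore belongs to $\gamma_1$, and the original execution does not fault either. If it adds an item, that item is absent from both $\gamma_1$ and $\gamma_2$, so it can also be added to $\gamma_1$ alone. In both cases the outcome is $\gamma_1'\bullet\gamma_2'$, where $\gamma_1'$ is an outcome from $\gamma_1$, and $\gamma_2'$ differs from $\gamma_2$ only in the values of $\mathrm{modif}(R)$. Hence $\gamma_1'\models\psi$ and $\gamma_2'\models F$. □

## B Proofs from Section 5

**Proof of Lemma 1.** By (A1), $\gamma$ satisfies a separating conjunction of the members of $\eta$ and some component atoms. This gives disjoint parts containing all interactions. By (A2), each part is the only subconfiguration satisfying its atom, which determines $\Sigma[\beta](\gamma)$. □

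Uniqueness has the following consequence.

> **(U)** Let $\delta\sqsubseteq\gamma$ satisfy the preconditions of nodes with environments $\eta'\subseteq\eta$, respectively. Then $\delta[\beta]=\gamma[\beta]$ for $\beta\in\eta'$. So expressions with support in $\eta'$ have the same language in $\delta$ and $\gamma$. Moreover $r_{\eta'}(\delta)\le r_\eta(\gamma)$, with equality if $\eta\setminus\eta'$ contains no predicate atom.

**Proof of Lemma 2.** Let $\gamma\overset{w}{\leadsto}\gamma'$ refute the node.

*Axioms.* These have no refutation. For (⊥) there is no $\gamma$, and for (ε) we have $\gamma'=\gamma$. For (†) and (Σ), the word $w$ is the single letter $\nu(\alpha)$, so each present endpoint $\nu(x_j)$ takes one $p_j$-transition. This is impossible in (†), and it establishes the postcondition in (Σ).

*(∪), (⊂), (≅), (C), (∨), (∧).* The same run refutes a premise. For (∪) choose $i$ with $w\in L_i(\gamma)$, for (∨) choose $i$ with $\gamma\models\phi_i$, and for (∧) choose $i$ with $\gamma'\not\models\psi_i$. The environment is unchanged, and so is the weight.

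*(·), (∗).* Split the run as
$$\gamma=\gamma_0\overset{w_1}{\leadsto}\gamma_1\ \cdots\ \overset{w_n}{\leadsto}\gamma_n=\gamma',$$
following the factorization that witnesses membership of $w$ in the language. Attach to $\gamma_0,\dots,\gamma_n$ the assertions $\phi,\chi,\psi$ for (·), and $\phi,\dots,\phi$ for (∗). Let $\gamma_j$ be the first configuration that violates its assertion; then $j\ge1$.

By (A4), the expression of the corresponding premise has the same language in $\gamma_{j-1}$ as in $\gamma$. So $\gamma_{j-1}\overset{w_j}{\leadsto}\gamma_j$ refutes that premise. Either $|w_j|<|w|$, or all other factors are empty and $\gamma_{j-1}=\gamma$. In both cases the weight does not increase.

*(I−), (I+).* For (I−), remove $\nu(\alpha)$ from $\gamma$ and $\gamma'$. For (I+), add it to both; it is new by (A3). The result is still a run, because the paths in Def. 2 do not depend on $I$. A configuration containing $\nu(\alpha)$ satisfies a formula $\xi*\alpha$ exactly when removing $\nu(\alpha)$ leaves a model of $\xi$. So the new run starts in the premise's precondition and ends outside its postcondition. By (U), the language and the rank are unchanged.

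*(⋈).* Write $\gamma=\gamma_1\bullet\gamma_2$ with $\gamma_i\models\phi_i$. Let $\delta_i\sqsubseteq\gamma$ consist of $\gamma_i$ and the interactions named by $F_i$, so that $\delta_i\models\phi_i*F_i$. By Lemma 1 and (U), $\eta_i(\gamma)$ is the set of interactions of $\delta_i$, and the projection $w_i$ of $w$ to this set lies in $L_i(\gamma)=L_i(\delta_i)$.

A letter deleted by this projection is an interaction of $\gamma_{3-i}$ not named by $F_i$. It comes from a predicate atom of $\phi_{3-i}$ or from the tight subformula of $\phi_{3-i}$. Either way it lies in a tight subconfiguration of $\gamma_{3-i}$, so it touches no component of $\gamma_i$. Thus $w_i{\restriction}c=w{\restriction}c$ for every component $c$ of $\delta_i$. It follows that $\delta_i\overset{w_i}{\leadsto}\delta_i'$, where $\delta_i'$ takes its states from $\gamma'$.

If $\delta_i'\models\psi_i*F_i$ held for both $i$, removing the frontiers would give $\gamma'\models\psi_1*\psi_2$. So one of the two runs refutes its premise. Its length does not increase, and by (U) neither does its rank.

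*(LU).* Write $\gamma=\gamma_1\bullet\gamma_2$ with $\gamma_1\models\phi$ and $\gamma_2=\gamma[A(\vec y)]$. Take a derivation of $\gamma_2\models A(\vec y)$ with the least number $m$ of unfoldings, and let $\theta$ be the body used first. In $\gamma$ and $\gamma'$, assign the fresh variables of $\theta$ their witnesses from this derivation. This affects neither the refutation nor its weight, and now $\gamma\models\phi*\theta$.

By Lemma 1 at the premise for $\theta$, the parts $\gamma[\beta]$ with $\beta\in\mathrm{atoms}(\theta)$ are those given by the derivation. Their interactions are exactly those of $\gamma_2$. So subscripts keep their values, and $L(\gamma)\subseteq L_\theta(\gamma)$ by monotonicity of the operators. The inclusion can be strict only when an empty union is read as $\epsilon$.

The same run therefore refutes this premise. The new parts need at most $m-1$ unfoldings in total, and the other parts are unchanged, so the rank drops.

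*Buds.* Let the bud be the instance of its companion under $\sigma$. Replacing the store $\nu$ by $\nu\circ\sigma$ turns the run into a refutation of the companion, with the same word. The bud's precondition is satisfiable, so by (A1) it has no repeated atoms. Hence $\sigma$ is a bijection between the two environments, and the rank is unchanged. □

**Proof of Theorem 2.** A sequence of open steps is a run, so an invalid root has a refutation. Lemma 2 then produces an infinite path of refuted nodes whose weights never increase. This path passes through (LU) infinitely often, so the weights decrease infinitely often. That is impossible in the lexicographic order on $\mathbb N^2$. □

**Proof of Proposition 1.** Lemma 1 applies, since its proof uses only (A1) and (A2).

For (1), the condition $\phi\ddagger\alpha$ ensures that no interaction atom of $\phi$ names $\nu(\alpha)$. If an endpoint of $\alpha$ belongs to a component atom, it lies outside every predicate part. These parts are tight, so none contains $\nu(\alpha)$.

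For (2), the values of interaction atoms do not depend on states. Remove the interactions that they name. By Lemma 1, the remaining ones are those of the predicate parts, so a single predicate atom owns all of them. If the predicates are connected, their parts are tight, disjoint and connected. The part of $A(y_1,\dots)$ is then the connected component of $\nu(y_1)$ in the remaining graph, which does not depend on states. □
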